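\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Singular limit of a constrained Fokker--Planck equation]{The rate-independent limit of a constrained Fokker--Planck equation as relaxation time and noise vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Fokker--Planck equation with a double-well potential and a prescribed first moment, which models hysteresis in many-particle storage systems. It has two small parameters, the relaxation time $\tau$ and the noise intensity $\nu$. We prove that, if $\tau\log(1/\nu)\to0$ and $\nu^2\log(1/\tau)\to0$, solutions with stable initial data converge, uniformly in time, to a rate-independent evolution whose thresholds are the spinodal points. This covers all power laws $\tau=\nu^p$, including the range $0<p<2/3$ left open by Herrmann, Niethammer, and Vel\'azquez. The condition $\tau\log(1/\nu)\to0$ is sharp. The main point is that the solution never leaves the set of stable equilibria, although the fast dynamics has trajectories that do so.
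\end{abstract}

\maketitle

\section{Introduction}

Rate-independent hysteresis often results from fast relaxation in a nonconvex energy landscape under slow loading, see for instance \cite{MT,ARS}. When a second small parameter is present, such as thermal noise, the limit depends on the relative size of the two. In this paper we identify the limit in a range of parameters where relaxation is too slow for Kramers' theory of thermal activation to apply, but too fast for unstable states to survive.

\subsection*{The model}
We consider the equation
\begin{subequations}\label{FP}
\begin{equation}
\tau\,\partial_t\rho=\partial_x\big(\nu^2\partial_x\rho+(H'(x)-\sigma(t))\rho\big),\qquad t>0,\ x\in\R,
\end{equation}
for a probability distribution $\rho(t)$, subject to the constraint
\begin{equation}
\int_\R x\dd\rho(t)=\ell(t).
\end{equation}
\end{subequations}
Here $H$ is a double-well potential, $\ell$ is a given loading, and the multiplier $\sigma$ equals $\int H'\dd\rho+\tau\dot\ell$. The model comes from the theory of lithium-ion batteries \cite{DGH,DJ}. There $x$ describes the filling of a storage particle, $\ell$ is the state of charge, and $\sigma$ is related to the voltage. For well-posedness and long-time behavior we refer to \cite{HNV14,ENS}.

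\subsection*{The scaling regimes}
Herrmann, Niethammer, and Vel\'azquez \cite{HNV12} studied the limit $\tau,\nu\to0$ by formal asymptotics and found the following regimes.
\begin{enumerate}
\item \emph{Slow reactions}, $\tau=\kappa/\log(1/\nu)$. A narrow peak enters the spinodal region $\{H''<0\}$ and stays there for a positive time. It may then split, and a finite amount of mass changes phase at once.
\item \emph{Kramers regime}, $\tau=\exp(-\kappa/\nu^2)$. Mass changes phase continuously, by thermal activation, at thresholds that depend on $\kappa$. The resulting rate-independent model was derived rigorously in \cite{HNV14}.
\item \emph{Power laws}, $\tau=\nu^p$. For $p>2/3$ a limiting form of Kramers' formula predicts thresholds at the spinodal points. The range $0<p<2/3$ is left as an open problem in \cite{HNV12}.
\end{enumerate}
To our knowledge, no convergence theorem is available between regimes (1) and (2). Related deterministic models, with quenched disorder in place of noise, are studied for piecewise affine $H'$ in \cite{MT,HN}.

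\subsection*{Our results}
We determine the limit in the whole gap between (1) and (2).
\begin{itemize}
\item[(i)] In \textbf{Theorem \ref{thm:main}} we assume only that $\nu\to0$ and
\begin{equation}\label{scaling}
\tau\log(1/\nu)\to0,\qquad \nu^2\log(1/\tau)\to0 .
\end{equation}
For stable initial data and any $C^1$ loading, $\rho$ and $\sigma$ converge uniformly on bounded time intervals. The limit consists of two stable peaks, which exchange mass only when $\sigma$ equals the local maximum or the local minimum of $H'$. In particular, the exponent $p=2/3$ has no effect on the limit.
\item[(ii)] \textbf{Proposition \ref{prop:sharp}} shows that the first condition in \eqref{scaling} cannot be weakened. The second one cannot be dropped either, since the thresholds found in \cite{HNV14} are different. \textbf{Corollary \ref{cor:iterated}} shows that regimes (1) and (2) both lead to our limit when $\kappa\downarrow0$.
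\end{itemize}
We obtain no rate of convergence, and we do not describe regime (1) for fixed $\kappa$.

The strategy is taken from Crismale, Lazzaroni, and Rossi \cite[Theorem 4.1]{CLR}, who in turn adapt \cite[Proposition 5.5]{MRS}. In a multi-rate model for damage and plasticity, they show that the fast variables never leave equilibrium once they have reached it. To do so, they consider the flow that governs these variables while the loading is frozen, and show that it has no nonconstant trajectory starting from equilibrium. Their argument rests on the convexity of the energy in the fast variables.

For \eqref{FP} the energy is not convex, and the corresponding statement is false. A peak sitting at a spinodal point can break into two pieces, one of which runs to the other well (Remark \ref{rmk:avalanche}). We show that the noise prevents this. Near a spinodal point the drift is convex, so by Pr\'ekopa's theorem the distribution function is asymptotically log-concave. Among log-concave states the no-exit property holds again (\textbf{Theorem \ref{thm:noexit}}). The use of Pr\'ekopa's theorem along a diffusion goes back to Brascamp and Lieb \cite{BL}. Ratios of distances between three trajectories, which appear in our proof, were used for the same deterministic flow by Park and Pego \cite{PP}.

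\paragraph{\bf Plan of the paper.}
Section \ref{s:setup} contains the assumptions, the limit model, and the a priori estimates. In Section \ref{s:fast} we characterize the fast transitions near a spinodal point. Section \ref{s:limit} contains the convergence theorem, and Section \ref{s:sharp} discusses the scaling. Three lemmas on one-dimensional diffusions are proved in the Appendix.

\section{Setup and preliminaries}\label{s:setup}

\begin{notation}
We write $\varphi:=H'$ and denote by $W$ the quadratic Wasserstein distance. For a probability measure $\rho$ on $\R$ we set
\[
F_\rho(x):=\rho((-\infty,x]),\qquad \Sigma(\rho):=\int\varphi\dd\rho,\qquad \Xi(\rho):=\int(\varphi-\Sigma(\rho))^2\dd\rho .
\]
The quantile function of $\rho$ is $p\mapsto\min\{x: F_\rho(x)\ge p\}$, $p\in(0,1)$. We call $\rho$ an \emph{equilibrium} if $\Xi(\rho)=0$. A function $F\ge0$ is \emph{log-concave} on an interval if $F(\lambda x+(1-\lambda)x')\ge F(x)^\lambda F(x')^{1-\lambda}$ there, for all $\lambda\in(0,1)$. The positive constants $c,C$ may change from line to line. The symbol $o(1)$ denotes a quantity that vanishes as $k\to\infty$, uniformly in the times under consideration.
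\end{notation}

\subsection{Assumptions}
The following assumptions are in force throughout.

\subsubsection*{The potential}
We assume that $\varphi\in C^2(\R)$, $|\varphi'|\le\Lambda$, and $\liminf_{|x|\to\infty}\varphi'(x)>0$. Moreover, there are \emph{spinodal points} $a<b$ such that
\begin{equation}\label{Hyp}
\varphi'<0\ \text{ in }(a,b),\qquad \varphi'>0\ \text{ outside }[a,b],\qquad \varphi''(a)<0<\varphi''(b).
\end{equation}
In particular $\Sigma$ and $\sqrt\Xi$ are $\Lambda$-Lipschitz with respect to $W$, and
\begin{equation}\label{coerc}
(x-x')(\varphi(x)-\varphi(x'))\ge c|x-x'|^2-C\qquad\text{for all }x,x'\in\R.
\end{equation}
We set $\sigma^*:=\varphi(a)$ and $\sigma_*:=\varphi(b)$. The increasing branches of $\varphi^{-1}$ are $X_-:(-\infty,\sigma^*]\to(-\infty,a]$ and $X_+:[\sigma_*,\infty)\to[b,\infty)$. We put $\alpha:=X_-(\sigma_*)$ and $\beta:=X_+(\sigma^*)$. A \emph{stable state} is a measure
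\begin{equation}\label{stable}
(1-m)\,\delta_{X_-(\sigma)}+m\,\delta_{X_+(\sigma)},\qquad m\in[0,1],
\end{equation}
where $\sigma\le\sigma^*$ if $m<1$, and $\sigma\ge\sigma_*$ if $m>0$.

\subsubsection*{The loading and the initial data}
The loading $\ell\in C^1([0,\infty))$ is bounded and has bounded derivative. We consider sequences $\tau_k,\nu_k\in(0,1)$ tending to $0$, and initial data $\rho_k^0$ such that
\begin{equation}\label{init}
\int x\dd\rho_k^0=\ell(0),\qquad \sup_k\int x^4\dd\rho_k^0<\infty,\qquad W(\rho_k^0,\bar\rho^0)\to0,
\end{equation}
where $\bar\rho^0$ is a stable state with $\bar\rho^0(\{a,b\})=0$.

\subsubsection*{The solutions}
The solution $\rho_k(t)$ of \eqref{FP} is the law of the process $X=X^k$ given by
\begin{equation}\label{SDE}
X_t=X_0+\frac1{\tau_k}\int_0^t\big(\sigma_k(t')-\varphi(X_{t'})\big)\dd t'+\sqrt2\,\nu_kB_{t/\tau_k},\qquad \sigma_k(t)=\E\varphi(X_t)+\tau_k\dot\ell(t).
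\end{equation}
Here $B$ is a Brownian motion and $X_0\sim\rho_k^0$ is independent of it. The coefficients are Lipschitz, so \eqref{SDE} has a unique solution, and $\E X_t=\ell(t)$. Since $\sigma_k$ is deterministic, in the \emph{fast time} $s=t/\tau_k$ the process $X$ is a diffusion of the type considered in the Appendix.

\subsection{The rate-independent system}
For fixed $m$, the mean of \eqref{stable} is strictly increasing in $\sigma$. Hence a stable state is determined by its mean $l$ and by $m$, and it depends continuously on them. It exists if and only if
\[
m\in I(l):=\Big[\Pi\Big(\frac{l-a}{\beta-a}\Big),\ \Pi\Big(\frac{l-\alpha}{b-\alpha}\Big)\Big],
\]
where $\Pi$ is the projection onto $[0,1]$.

\begin{definition}\label{def:RI}
The \emph{rate-independent evolution} starting from $\bar\rho^0$ is the family of stable states $\bar\rho(t)$, with mean $\ell(t)$ and parameters $(\bar\sigma(t),\bar m(t))$, such that $\bar\rho(0)=\bar\rho^0$, $\bar m$ is Lipschitz, and for a.a.\ $t$
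\begin{equation}\label{flowrule}
\dot{\bar m}(t)>0\ \Rightarrow\ \bar\sigma(t)=\sigma^*,\qquad \dot{\bar m}(t)<0\ \Rightarrow\ \bar\sigma(t)=\sigma_* .
\end{equation}
\end{definition}

The flow rule \eqref{flowrule} says that $-\dot{\bar m}$ belongs to the normal cone to $I(\ell(t))$ at $\bar m(t)$. This is a sweeping process driven by an interval with Lipschitz endpoints, so it has exactly one solution \cite{Mor}. The maps $\bar\rho$ and $\bar\sigma$ are continuous.

\subsection{Energetics and a priori estimates}
We use the free energy $\mathcal E_k(\rho):=\int(H+\nu_k^2\log\rho)\rho\dd x$ and its standard balance (see \cite{HNV14,ENS}): for $\tau_k\le t'\le t''$,
\begin{equation}\label{balance}
\mathcal E_k(\rho_k(t''))+\frac1{\tau_k}\int_{t'}^{t''}D_k\dd t=\mathcal E_k(\rho_k(t'))+\int_{t'}^{t''}\sigma_k\dot\ell\dd t,
\end{equation}
where $D_k:=\int\big(\nu_k^2\partial_x\log\rho_k+\varphi-\sigma_k\big)^2\rho_k\dd x$.

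\begin{lemma}\label{l:apriori}
There is $C_0$ such that, for all $k$ and all $t,s\ge0$,
\begin{equation}\label{moments}
\int x^4\dd\rho_k(t)+|\sigma_k(t)|\le C_0,\qquad W\big(\rho_k(t+\tau_ks),\rho_k(t)\big)\le C_0(s+\nu_k\sqrt s).
\end{equation}
For every $T$ we have $\sup_k\tau_k^{-1}\int_{\tau_k}^TD_k\dd t<\infty$. If $J_k\subset[\tau_k,T]$ are intervals with $|J_k|\ge\tau_k$ and $\tau_k^{-1}\int_{J_k}D_k\dd t\to0$, then $\sup_{t\in J_k}\Xi(\rho_k(t))\to0$.
\end{lemma}

\begin{proof}
By It\^o's formula,
\begin{equation}\label{variance}
\tau_k\tfrac{\mathrm d}{\mathrm dt}\operatorname{Var}X=-2\operatorname{Cov}(X,\varphi(X))+2\nu_k^2 .
\end{equation}
Applying \eqref{coerc} to two independent copies of $X$, we bound the right-hand side by $-c\operatorname{Var}X+C$. So the second moment and $\sigma_k$ are bounded. Then $\tau_k\frac{\mathrm d}{\mathrm dt}\E X^4\le-c\,\E X^4+C$, and the first bound in \eqref{moments} follows. The second follows from \eqref{SDE}.

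For $t\ge\tau_k$ we have $\rho_k(t)\le C/\nu_k$ by Lemma \ref{l:smooth}(i), and the entropy is bounded from below in terms of the variance. Hence $\mathcal E_k(\rho_k(t))$ is bounded, and \eqref{balance} gives the bound on the dissipation.

Expanding the square in $D_k$ and integrating by parts, we find $\Xi(\rho_k)\le D_k+2\Lambda\nu_k^2$. Fix $s\in(0,\frac12]$. Each $t\in J_k$ is an endpoint of a subinterval of $J_k$ of length $\tau_ks$, on which the minimum of $\Xi(\rho_k)$ is $o(1)$. By \eqref{moments}, $\Xi(\rho_k(t))^{1/2}\le Cs+o(1)$. Since $s$ is arbitrary, the last assertion follows.
\end{proof}

By \eqref{moments}, all the measures $\rho_k(t)$ lie in a $W$-compact set.

\section{A characterization of the fast transitions}\label{s:fast}

On the fast time scale the loading is frozen and the noise disappears. This leads to the following notion.

\begin{definition}
A \emph{fast transition} is a $W$-continuous curve $(\rho(s))_{s\le0}$ whose quantile functions satisfy, for every $p\in(0,1)$,
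\begin{equation}\label{fast}
\partial_sx(s,p)=\Sigma(\rho(s))-\varphi(x(s,p)).
\end{equation}
\end{definition}

Along a fast transition the mean is constant and $\frac{\mathrm d}{\mathrm ds}\int H\dd\rho=-\Xi(\rho)$.

\begin{remark}\label{rmk:avalanche}
Fast transitions can start from stable states. For $f\in(0,\frac12)$, the curve $f\delta_{a+(1-f)u}+(1-f)\delta_{a-fu}$ is a fast transition whenever $u=u(s)>0$ solves
\[
u'=\varphi(a-fu)-\varphi(a+(1-f)u)=\tfrac12|\varphi''(a)|(1-2f)u^2+o(u^2).
\]
This equation has nonconstant solutions with $u(s)\to0$ as $s\to-\infty$. They leave the stable state $\delta_a$ at fixed load and decrease the energy, so \eqref{balance} does not exclude them.
\end{remark}

We work near the point $a$. The point $b$ is treated by the reflection $x\mapsto-x$. Fix $r>0$ such that $a+3r<b$ and $\varphi''<0$ on $[a-3r,a+3r]$. We only consider $\delta>0$ so small that
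\begin{equation}\label{delta}
\varphi(x)\le\sigma^*-3\delta\qquad\text{for }r\le|x-a|\le3r .
\end{equation}
For $\mu\in(0,1]$, let $\K=\K(\mu,\delta)$ be the set of probability measures $\rho$ with $\int x^4\dd\rho\le C_0$ and
\begin{equation}\label{K}
|\Sigma(\rho)-\sigma^*|\le2\delta,\qquad F_\rho(a+r)\ge\mu/4,\qquad F_\rho\text{ log-concave on }(-\infty,a+2r).
\end{equation}
If $\rho_j\to\rho$, then $\limsup_jF_{\rho_j}(x)\le F_\rho(x)\le\liminf_jF_{\rho_j}(x+\eta)$ for all $\eta>0$. Since $F_\rho$ is right-continuous, the conditions \eqref{K} pass to the limit, and $\K$ is compact.

Let $\theta$ equal $0$ on $(-\infty,a+r]$, equal $1$ on $[a+2r,\infty)$, and be affine in between. We define the \emph{transformed mass} and the \emph{excess} of $\rho$ by
\[
N(\rho):=\int\theta\dd\rho,\qquad M(\rho):=\int x\dd\rho-a-(\beta-a)N(\rho).
\]
The sign of the excess separates the stable equilibria from the unstable ones.

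\begin{lemma}\label{l:equil}
For every $\mu$ there is $\delta(\mu)>0$ with the following property. If $\delta\le\delta(\mu)$, every equilibrium $\rho\in\K$ has the form
\[
\rho=(1-m)\delta_{a+y}+m\,\delta_{X_+(\sigma)},\qquad |y|<r,\quad \sigma=\varphi(a+y),\quad m=N(\rho)\le1-\mu/4,
\]
and $M(\rho)=\lambda y$ for some $\lambda\in[\mu/8,2]$. In particular, $\rho$ is a stable state if and only if $M(\rho)\le0$.
\end{lemma}

\begin{proof}
The measure $\rho$ is concentrated on the roots of $\varphi=\sigma:=\Sigma(\rho)$. By \eqref{delta}, these are $X_+(\sigma)$ and at most two points of $(a-r,a+r)$. At least one of the latter carries mass, because $F_\rho(a+r)>0$. They cannot both do so, because a log-concave function is continuous in the interior of the interval where it is positive. This gives the form of $\rho$. Now
\[
M(\rho)=(1-m)y-m(\beta-X_+(\sigma)),\qquad 0\le\beta-X_+(\sigma)\le C(\sigma^*-\sigma)\le Cy^2,
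\]
and $|y|\le C\sqrt\delta$, with $C$ independent of $\delta$ for small $\delta$. The assertion on $M(\rho)$ follows.
\end{proof}

The main result of this section is the following no-exit property.

\begin{theorem}\label{thm:noexit}
Let $\delta\le\delta(\mu)$, and let $\rho$ be a fast transition with $\rho(s)\in\K$ and $M(\rho(s))\le0$ for all $s\le0$. Then $\rho$ is constant and equal to a stable state.
\end{theorem}

\begin{proof}
We say that a property holds \emph{for early $s$} if it holds on some half-line $(-\infty,s_0]$. Two solutions of \eqref{fast} that coincide at one time coincide at all times.

\smallskip\noindent\textbf{Step 1: the limit as $s\to-\infty$.}
The energy $\int H\dd\rho$ is bounded on $\K$, so $\Xi(\rho(\cdot))$ is integrable on $(-\infty,0)$. It is also Lipschitz, since $\|\partial_sx\|^2_{L^2(0,1)}=\Xi(\rho)$ is bounded. Hence it tends to $0$ as $s\to-\infty$.

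By \eqref{delta}, the velocity in \eqref{fast} is positive on $[a+r,a+2r]$. Thus $N(\rho(s))$ is nondecreasing and has a limit $m$ as $s\to-\infty$. By Lemma \ref{l:equil}, every limit point of $\rho(s)$ is a stable state with this value of $m$ and with the conserved mean $l$. There is only one such state. Therefore
\[
\rho(s)\to(1-m)\delta_{x_-}+m\,\delta_{x_+}\quad\text{as }s\to-\infty,\qquad x_-\le a,\quad x_+>b,\quad m<1 .
\]
In particular $x(s,p)\to x_-$ for $p<1-m$, and $x(s,p)\to x_+$ for $p>1-m$.

\smallskip\noindent\textbf{Step 2: peaks in a convex region.}
Suppose that two quantiles have the same limit and lie, for early $s$, in an interval where $\varphi$ is increasing. Their distance is then nonincreasing for early $s$ and tends to $0$ as $s\to-\infty$, so they coincide. Hence $x(s,p)$ does not depend on $p\in(1-m,1)$. If $x_-<a$, it does not depend on $p\in(0,1-m)$ either.

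\smallskip\noindent\textbf{Step 3: the peak at the spinodal point.}
Let $x_-=a$, so that $x_+=\beta$. We show that also in this case $x(s,p)$ does not depend on $p\in(0,1-m)$.

Fix $p'<1-m$. For early $s$ we have $x(s,p')<a+2r$, and the log-concavity of $F_{\rho(s)}$ gives that
\begin{equation}\label{convex}
q\mapsto x(s,e^q)\quad\text{is convex on }(-\infty,\log p'].
\end{equation}
Put $p_2:=(1-m)/2$, $p_1:=p_2/e$, and $y(s):=x(s,p_1)-a$. The average of $\log p$ over $(0,p_2)$ is $\log p_1$. So Jensen's inequality and the monotonicity of $x(s,\cdot)$ yield, for early $s$,
\begin{equation}\label{jensen}
a+y(s)\le\frac1{p_2}\int_0^{p_2}x(s,p)\dd p\le\frac1{1-m}\int_0^{1-m}x(s,p)\dd p .
\end{equation}
We claim that
\begin{equation}\label{yneg}
y(s)\le0\qquad\text{for early }s.
\end{equation}
If $m=0$, this is \eqref{jensen}, because $l=a$. If $m>0$, let $\beta+z(s)$ be the common value of the quantiles with $p>1-m$. Since $l=(1-m)a+m\beta$, inequality \eqref{jensen} becomes $(1-m)y+mz\le0$. Set $u:=y-z$. At an early time with $u>0$ we have $z\le-(1-m)u<0$ and $|y|\le C|z|$, so that
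\[
u'=\varphi(\beta+z)-\varphi(a+y)\le-c|z|+Cz^2<0 .
\]
As $u\to0$ for $s\to-\infty$, it follows that $u\le0$ for early $s$. Then $y\le(1-m)y+mz\le0$, which is \eqref{yneg}.

By \eqref{yneg} and Step 2, the quantiles with $p\le p_1$ coincide. Now let $p_1<p<p'<1-m$, and denote the corresponding quantiles by $x_1\le x\le x'$. Put $d:=x-x_1$ and $d':=x'-x$, and suppose that $d>0$. By \eqref{convex} there is a constant $c_0>0$ with
\begin{equation}\label{ratio}
d'\ge c_0\,d\qquad\text{for early }s .
\end{equation}
For early $s$ the three points lie in $[a-3r,a+3r]$, where $\varphi''\le-c$. Hence
\[
\frac{\mathrm d}{\mathrm ds}\log\frac{d'}{d}=\frac{\varphi(x)-\varphi(x_1)}{x-x_1}-\frac{\varphi(x')-\varphi(x)}{x'-x}\ge c\,(d+d').
\]
Integrating and using \eqref{ratio}, we obtain $\int_{-\infty}^{s_0}d\dd s<\infty$ for some $s_0$. On the other hand, by concavity and \eqref{yneg},
\[
\frac{\mathrm d}{\mathrm ds}\log d=-\frac{\varphi(x)-\varphi(x_1)}{x-x_1}\le-\varphi'(x)\le C(x-a)^+\le C\,d
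\]
for early $s$. Thus $\log d$ is bounded from below as $s\to-\infty$. This contradicts $d\to0$, so $d\equiv0$.

\smallskip\noindent\textbf{Step 4: conclusion.}
If $m=0$, we have shown that $\rho(s)=\delta_l$. Otherwise $\rho(s)=(1-m)\delta_{l-mw}+m\delta_{l+(1-m)w}$, where
\[
w'=g(w):=\varphi(l-mw)-\varphi(l+(1-m)w)
\]
and $w\to w_\infty:=x_+-x_-$ as $s\to-\infty$. We have $g(w_\infty)=0$ and $g'(w_\infty)=-m\varphi'(x_-)-(1-m)\varphi'(x_+)<0$. So $|w-w_\infty|$ is nonincreasing for early $s$, and $w\equiv w_\infty$.
\end{proof}

\section{The limit as relaxation time and noise vanish}\label{s:limit}

\begin{theorem}\label{thm:main}
Let $(\tau_k,\nu_k)$ satisfy \eqref{scaling}, and let $\bar\rho$ be the rate-independent evolution of Definition \ref{def:RI}. Then, for every $T>0$,
\[
\sup_{t\in[0,T]}\Big(W(\rho_k(t),\bar\rho(t))+|\sigma_k(t)-\bar\sigma(t)|\Big)\to0\qquad\text{as }k\to\infty .
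\]
\end{theorem}

The convergence of $\sigma_k$ follows from that of $\rho_k$ by \eqref{SDE}. Let
\[
t^*:=\sup\Big\{t\ge0:\ \sup_{[0,t]}W(\rho_k,\bar\rho)\to0\Big\},
\]
and assume, for contradiction, that $t^*<\infty$. We will show that the convergence extends beyond $t^*$. There are two cases, according to whether $\bar\rho(t^*)$ charges a spinodal point. In both, $\G_k$ denotes the event of Lemma \ref{l:barrier} with $T=t^*+1$, so that $\PP(\G_k)\to1$.

\subsection{Away from the spinodal points}

\begin{proposition}\label{prop:A}
If $\bar\rho(t^*)(\{a,b\})=0$, then $\sup_{[0,t^*+h]}W(\rho_k,\bar\rho)\to0$ for some $h>0$.
\end{proposition}

\begin{proof}
By a diagonal argument there are $t_k\le t^*$ with $t_k\to t^*$ and $\sup_{[0,t_k]}W(\rho_k,\bar\rho)\to0$. By continuity and \eqref{flowrule}, there is $h\in(0,1]$ such that on $[t^*,t^*+h]$ the mass $\bar m\equiv m$ is constant and $\bar\rho$ does not charge $\{a,b\}$. For $t\in[t_k,t^*+h]$ put $\hat\sigma(t):=\bar\sigma(\max\{t,t^*\})$. For each phase $\pm$ with positive mass put $\bar x_\pm(t):=X_\pm(\hat\sigma(t))$. These functions are Lipschitz and stay away from $[a,b]$.

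We give each path a label $\iota\in\{-,+\}$, namely that of the atom of $\bar\rho(t^*)$ closest to $X_{t_k}$. Let $Z_t:=X_t-\bar x_\iota(t)$ and $V(t):=\E Z_t^2$. Then $\PP(\iota=+)\to m$, $V(t_k)\to0$, and $\E Z_t=o(1)$ by the constraint. Since $\varphi(\bar x_\iota)=\hat\sigma$, It\^o's formula gives
\[
\tau_k\dot V=2(\sigma_k-\hat\sigma)\,\E Z-2\,\E\big[Z(\varphi(X)-\varphi(\bar x_\iota))\big]+o(1).
\]
The first term is $o(1)$. Let $E_t$ be the event $\{\iota=-,\,X_t>a\}\cup\{\iota=+,\,X_t<b\}$. Outside $E_t$ we have $Z(\varphi(X)-\varphi(\bar x_\iota))\ge cZ^2$, and on $E_t$ we use \eqref{coerc}. Hence
\begin{equation}\label{Vode}
\tau_k\dot V\le-cV+C\,\PP(E_t)+o(1).
\end{equation}

Fix a small $\delta_1>0$. As long as $V\le\delta_1$ we have $|\sigma_k-\hat\sigma|\le\Lambda\sqrt{\delta_1}+o(1)$. So, for some $\eta>0$, we have $\sigma_k\le\sigma^*-\eta$ if $m<1$, and $\sigma_k\ge\sigma_*+\eta$ if $m>0$. We apply Lemma \ref{l:barrier} to short intervals $[a-\eta',a]$ and $[b,b+\eta']$. It shows that on $\G_k$ no path with $|Z_{t_k}|$ small enters $E_t$ during this time. Thus $\PP(E_t)=o(1)$, and \eqref{Vode} gives $V=o(1)$ for as long as $V\le\delta_1$. Consequently $V=o(1)$ on all of $[t_k,t^*+h]$, which proves the assertion.
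\end{proof}

\subsection{At a spinodal point}

\begin{proposition}\label{prop:B}
If $\bar\rho(t^*)(\{a\})>0$, then $\sup_{[0,t^*+h]}W(\rho_k,\bar\rho)\to0$ for some $h>0$.
\end{proposition}

\begin{proof}
We have $\bar\sigma(t^*)=\sigma^*$ and $\mu:=1-\bar m(t^*)>0$. Fix $\delta\le\delta(\mu)$ and let $\K=\K(\mu,\delta)$.

\smallskip\noindent\textbf{Step 1: the time window.}
Let $t_0$ be the last time before $t^*$ at which $\bar\sigma=\sigma^*-\delta$, or $t_0=0$ if there is none. On $[t_0,t^*]$ we have $\bar\sigma\ge\sigma^*-\delta>\sigma_*$. So $\bar m$ is nondecreasing there, and $\bar m\le1-\mu$. Moreover $\bar\sigma(t_0)<\sigma^*$; if $t_0=0$, this holds because $\bar\rho^0(\{a\})=0$. We may therefore fix $t_0<t_1<t_2<t^*$ with $\bar\sigma<\sigma^*$ on $[t_0,t_1]$. We also fix $h\in(0,1]$ such that
\[
\sigma^*-\tfrac32\delta\le\bar\sigma\le\sigma^*\quad\text{and}\quad\bar m\le1-\mu/2\qquad\text{on }[t_0,t^*+h].
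\]

Let $T_k$ be the largest time in $[t_0,t^*+h]$ such that $W(\rho_k,\bar\rho)\le\delta_1$ on $[t_0,T_k]$. We choose $\delta_1>0$ so small that, for large $k$,
\begin{equation}\label{window}
|\sigma_k-\sigma^*|\le2\delta\quad\text{and}\quad F_{\rho_k}(a+r)\ge\mu/4\qquad\text{on }[t_0,T_k].
\end{equation}
By the definition of $t^*$, we have $\rho_k\to\bar\rho$ uniformly on $[0,t_2]$, and $T_k>t_2$ for large $k$. It suffices to show that $\sup_{[t_2,T_k]}W(\rho_k,\bar\rho)\to0$, since this forces $T_k=t^*+h$ for large $k$.

By \eqref{delta} and \eqref{window}, the drift $\sigma_k-\varphi(x)$ is at least $\delta$ for $r\le|x-a|\le3r$. Lemma \ref{l:barrier} then gives:
\begin{equation}\label{nodown}
\begin{gathered}
\text{on $\G_k$, during $[t_0,T_k]$, no subinterval of $\{r\le|x-a|\le3r\}$}\\
\text{of length greater than $\gamma_k$ is crossed downwards.}
\end{gathered}
\end{equation}
Write $N_k(t):=N(\rho_k(t))$ and $M_k(t):=M(\rho_k(t))$. From \eqref{nodown} we get, for $t_0\le t'\le t\le T_k$,
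\begin{equation}\label{mono}
N_k(t)\ge N_k(t')-o(1),\qquad M_k(t)\le M_k(t')+C(t-t')+o(1).
\end{equation}
By a \emph{limit state} we mean the limit of a subsequence of $\rho_k(t_k)$, where $t_k\in[t_1,T_k]$.

\smallskip\noindent\textbf{Step 2: every limit state belongs to $\K$.}
By \eqref{moments} and \eqref{window}, only the log-concavity has to be proved. Let $x_0:=X_-(\bar\sigma(t_0))\in(a-r,a)$. Let $Y$ solve the equation for $X$, with the same $\sigma_k$ and the same noise, starting from $x_0$ at time $t_0$. For a small fixed $\eta'>0$ put $A_k:=\{|X_{t_0}-x_0|\le\eta'\}$. Then $\PP(A_k)\to1-\bar m(t_0)>0$, and $Y$ is independent of $A_k$.

On $[t_0,t_1]$ we have $\sigma_k\le\sigma^*-\eta$ for some $\eta>0$ and all large $k$. By Lemma \ref{l:barrier} and \eqref{nodown}, on $A_k\cap\G_k$ both $X$ and $Y$ stay in a fixed compact subinterval of $(-\infty,a)$ during $[t_0,t_1]$. There $\varphi'\ge c$, so
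\[
|X_{t_1-\tau_k}-Y_{t_1-\tau_k}|\le Ce^{-c(t_1-t_0)/\tau_k}=o(\nu_k)\qquad\text{on }A_k\cap\G_k,
\]
by the first condition in \eqref{scaling}. By Lemma \ref{l:smooth}(iii), the total variation distance between the law of $X_{t_1}$ given $A_k$ and the law of $Y_{t_1}$ tends to $0$. By the Markov property this distance does not increase at later times.

Outside $A_k$ we have $X_{t_0}>a+3r$, up to an event of probability $o(1)$. By \eqref{nodown}, on $\G_k$ such paths stay above $a+2r$ until $T_k$. Hence
\begin{equation}\label{FY}
F_{\rho_k(t)}(x)=\PP(A_k)\,\PP(Y_t\le x)+o(1),\qquad t\in[t_1,T_k],\ x\le a+2r,
\end{equation}
uniformly in $t$ and $x$.

Let $\hat\varphi$ be the concave $C^1$ function that equals $\varphi$ on $[a-3r,a+3r]$ and is affine on each of the two remaining half-lines. Define $\hat Y$ like $Y$, with $\hat\varphi$ in place of $\varphi$. Statement \eqref{nodown} also holds for $Y$ and $\hat Y$. So on $\G_k$ the two paths stay above $a-3r$, coincide until they reach $a+3r$, and then both stay above $a+2r$. We may thus replace $Y$ by $\hat Y$ in \eqref{FY}. By Lemma \ref{l:logconc}, the function $x\mapsto\PP(\hat Y_t\le x)$ is log-concave. This property passes to the limit as explained after \eqref{K}.

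\smallskip\noindent\textbf{Step 3: the excess.}
We claim that
\begin{equation}\label{excess}
M_k\le o(1)\qquad\text{on }[t_1,T_k].
\end{equation}
This holds on $[t_1,t_2]$, because $M(\bar\rho)\le0$. Suppose that, along a subsequence, $M_k(t_k)\ge2\omega>0$ with $t_k\in[t_2,T_k]$. By \eqref{mono} there is $h_1>0$ such that $M_k\ge\omega$ on $[t_k-h_1,t_k]\subset[t_1,T_k]$ for large $k$.

By \eqref{scaling} we can choose integers $n_k\to\infty$ with $n_k\tau_k\log(1/\nu_k)\to0$. Divide $[t_k-h_1,t_k]$ into $n_k$ equal parts, and let $J_k$ be a part with the least dissipation. By Lemma \ref{l:apriori}, $\sup_{J_k}\Xi(\rho_k)\to0$. So every limit state with times in $J_k$ is an equilibrium in $\K$ with excess at least $\omega$. By Lemma \ref{l:equil}, it has an atom of mass at least $\mu/4$ at a point $a+y$ with $\omega/2\le y<r$, and its value of $\Sigma$ is $\varphi(a+y)$. Consequently there is $\eta>0$ such that, for large $k$,
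\begin{equation}\label{unstablepeak}
\sigma_k\le\sigma^*-\eta\ \text{ on }J_k,\qquad \PP\big(X_{\max J_k}\in(a+\omega/4,\,a+r)\big)\ge\mu/8 .
\end{equation}

Choose $\eta'\in(0,\omega/8)$ with $\varphi\ge\sigma^*-\eta/2$ on $[a,a+2\eta']$. On $\G_k$, during $J_k$, no path crosses $[a+\eta',a+2\eta']$ upwards or $[a+r,a+2r]$ downwards. A path that ends in $(a+\omega/4,a+r)$ has therefore stayed in $(a+\eta',a+2r)$ during all of $J_k$. On this interval $\varphi'\le-c$. By Lemma \ref{l:smooth}(ii), the probability of such a stay is at most
\[
C\nu_k^{-1}\exp\Big(-\frac{c\,h_1}{n_k\tau_k}\Big),
\]
which tends to $0$. This contradicts \eqref{unstablepeak} and proves \eqref{excess}.

\smallskip\noindent\textbf{Step 4: limit states with times in $[t_2,T_k]$ are stable.}
Let $t_k\in[t_2,T_k]$. By \eqref{moments} and the Arzel\`a--Ascoli theorem, along a subsequence $\rho_k(t_k+\tau_ks)\to\rho(s)$ locally uniformly in $s\le0$. Then also $\sigma_k(t_k+\tau_ks)\to\Sigma(\rho(s))$ locally uniformly. The noise in \eqref{SDE} vanishes on bounded intervals of fast time. By Gronwall's lemma, $\rho$ is therefore transported by the flow of $x'=\Sigma(\rho(s))-\varphi(x)$. This flow consists of increasing homeomorphisms, so the quantiles of $\rho$ solve \eqref{fast}.

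Each $\rho(s)$ is a limit state. It belongs to $\K$ by Step 2, and its excess is nonpositive by Step 3. Theorem \ref{thm:noexit} shows that $\rho(0)$ is a stable state.

\smallskip\noindent\textbf{Step 5: the flow rule.}
On $[t_2,t^*+h]$ we have $\bar\sigma>\sigma_*$ and $\bar m<1$. Hence \eqref{flowrule} gives
\begin{equation}\label{runningmax}
\bar m(t)=\max\Big\{\bar m(t_2),\ \max_{t_2\le t'\le t}\frac{\ell(t')-a}{\beta-a}\Big\}.
\end{equation}
We have $N_k(t_2)\to\bar m(t_2)$, and \eqref{excess} says that $N_k\ge(\ell-a)/(\beta-a)-o(1)$. Together with \eqref{mono} and \eqref{runningmax}, this yields $N_k\ge\bar m-o(1)$ on $[t_2,T_k]$.

For the opposite inequality, suppose that $N_k(t_k)\ge\bar m(t_k)+2\omega$ along a subsequence, with $\omega>0$ and $t_k\in[t_2,T_k]$. Let $t_k'$ be the last time in $[t_2,t_k]$ at which $N_k=\bar m(t_k)+\omega$. By \eqref{runningmax},
\[
M_k\le-(\beta-a)\omega=:-4\omega'\qquad\text{on }[t_k',t_k].
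\]
By Step 4 and Lemma \ref{l:equil}, the limit states with times in $[t_k',t_k]$ are stable states with $y\le-2\omega'$. Hence, for some $\eta>0$ and large $k$,
\[
\sigma_k\le\sigma^*-\eta\ \text{ on }[t_k',t_k],\qquad \PP(X_{t_k'}<a-\omega')=1-N_k(t_k')+o(1).
\]
By Lemma \ref{l:barrier}, applied to a short interval $[a-\eta',a]$, on $\G_k$ the paths with $X_{t_k'}<a-\omega'$ stay below $a$ until time $t_k$. Thus $N_k(t_k)\le N_k(t_k')+o(1)$, a contradiction.

We have shown that $N_k-\bar m=o(1)$ on $[t_2,T_k]$. If $t_k\in[t_2,T_k]$ and $t_k\to t$, every limit point of $\rho_k(t_k)$ is therefore the stable state with mean $\ell(t)$ and parameter $m=\bar m(t)$. This state is $\bar\rho(t)$. Hence $\sup_{[t_2,T_k]}W(\rho_k,\bar\rho)\to0$, as required in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumptions are invariant under the reflection $x\mapsto-x$, so Proposition \ref{prop:B} also holds with $b$ in place of $a$. Propositions \ref{prop:A} and \ref{prop:B} thus cover all cases, and each contradicts the definition of $t^*$. Hence $t^*=\infty$.
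\end{proof}

\section{Sharpness of the scaling and iterated limits}\label{s:sharp}

The next statement confirms the onset of the single-peak behavior predicted in \cite{HNV12}.

\begin{proposition}\label{prop:sharp}
Suppose that $\tau_k\log(1/\nu_k)\ge\kappa>0$. Then there are a loading and initial data, satisfying the assumptions of Section \ref{s:setup}, for which no subsequence of $\rho_k$ converges to $\bar\rho$.
\end{proposition}

\begin{proof}
Take $\ell(0)\in(a-\kappa/\Lambda,a)$, $\ell(t)=\ell(0)+t$ on $[0,\kappa/\Lambda]$, and $\rho_k^0=\delta_{\ell(0)}$. By \eqref{variance} we have $\tau_k\frac{\mathrm d}{\mathrm dt}\operatorname{Var}X\le2\Lambda\operatorname{Var}X+2\nu_k^2$, whence
\[
\operatorname{Var}X_t\le\Lambda^{-1}\nu_k^2e^{2\Lambda t/\tau_k}\le\Lambda^{-1}\nu_k^{2-2\Lambda t/\kappa}.
\]
So $\rho_k(t)\to\delta_{\ell(t)}$ for all $t<\kappa/\Lambda$. For an interval of such times $\ell(t)\in(a,b)$, whereas $\bar\rho(t)$ never charges $(a,b)$.
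\end{proof}

Finally, the limit in Theorem \ref{thm:main} can also be reached in two steps, through either of the neighboring regimes.

\begin{corollary}\label{cor:iterated}
Let $\rho^0_\nu$ be initial data satisfying \eqref{init} as $\nu\downarrow0$. Let $\rho_{\kappa,\nu}$ solve \eqref{FP} with $\tau=\kappa/\log(1/\nu)$, or with $\tau=\exp(-\kappa/\nu^2)$. Then, for every $T>0$,
\[
\lim_{\kappa\downarrow0}\ \limsup_{\nu\downarrow0}\ \sup_{t\in[0,T]}W(\rho_{\kappa,\nu}(t),\bar\rho(t))=0 .
\]
\end{corollary}

\begin{proof}
Otherwise there are $\kappa_k\downarrow0$ and $\omega>0$ such that, for each $k$, the supremum exceeds $\omega$ for arbitrarily small $\nu$. One of the two quantities in \eqref{scaling} equals $\kappa_k$, and the other tends to $0$ as $\nu\downarrow0$. We can thus choose such values $\nu_k\to0$ for which \eqref{scaling} holds. This contradicts Theorem \ref{thm:main}.
\end{proof}

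\appendix
\section{Some results on one-dimensional diffusions}

We work in the fast time and consider
\begin{equation}\label{lin}
\mathrm dY_s=(\varsigma(s)-f(Y_s))\dd s+\sqrt2\,\nu\dd B_s,
\end{equation}
where $\varsigma$ is continuous and deterministic, $f\in C^1(\R)$, $|f'|\le\Lambda$, and $Y_0$ is independent of $B$.

\begin{lemma}\label{l:barrier}
Let $T>0$, and suppose that $\gamma_k:=(\nu_k^2\log(1/\tau_k))^{1/4}\to0$. Then the events
\[
\G_k:=\big\{\sqrt2\,\nu_k|B_{s'}-B_s|\le\gamma_k(1+|s'-s|)\ \text{ for all }s,s'\in[0,T/\tau_k]\big\}
\]
satisfy $\PP(\G_k)\to1$. Let $Y$ solve \eqref{lin} with $\nu=\nu_k$ on a subinterval of $[0,T/\tau_k]$, and let $J$ be an interval with $|J|>\gamma_k$. If $\varsigma-f\le-\gamma_k$ on $J$ during this time, then on $\G_k$ the path $Y$ does not cross $J$ upwards. If $\varsigma-f\ge\gamma_k$ on $J$, it does not cross $J$ downwards.
\end{lemma}

\begin{proof}
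The event $\G_k$ occurs if the oscillation of $\sqrt2\,\nu_kB$ is at most $\gamma_k/2$ on each interval $[j,j+1]$ with $0\le j\le T/\tau_k$. By the reflection principle, this fails with probability at most $C(1+T/\tau_k)\exp(-c\gamma_k^2/\nu_k^2)$. This bound tends to $0$, because $\gamma_k^2/\nu_k^2=\gamma_k^{-2}\log(1/\tau_k)$.

If $Y$ stays in $J$ during $[s,s']$ and the drift is at most $-\gamma_k$ there, then on $\G_k$ we have $Y_{s'}-Y_s\le\gamma_k<|J|$. The other case is symmetric.
\end{proof}

\begin{lemma}\label{l:smooth}
\begin{enumerate}
\item[(i)] The law of $Y_1$ has a density bounded by $e^\Lambda/\nu$.
\item[(ii)] If $f'\le-c<0$ on an interval $J$ and $S\ge1$, then
\[
\PP(Y_s\in J\text{ for all }s\in[0,S])\le|J|\,\nu^{-1}e^{-c(S-1)}.
\]
\item[(iii)] The laws of $Y_1$ for two starting points $y,y'$ have total variation distance at most $(1+\Lambda)|y-y'|/\nu$.
\end{enumerate}
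\end{lemma}

\begin{proof}
Write $B_s=\tilde B_s+\min\{s,1\}Z$, where $Z:=B_1$ is a standard Gaussian variable independent of $\tilde B$. Condition on $Y_0$ and $\tilde B$. Each $Y_s$ is a nondecreasing function of $Z$, and for $S\ge1$
\[
\partial_ZY_S=\sqrt2\,\nu\int_0^1\exp\Big(-\int_s^Sf'(Y_{s'})\dd s'\Big)\dd s .
\]
For $S=1$ this is at least $\nu e^{-\Lambda}$, which gives (i). In (ii), the values of $Z$ for which the path stays in $J$ form an interval, and on it $\partial_ZY_S\ge\nu e^{c(S-1)}$. So this interval has length at most $|J|\nu^{-1}e^{-c(S-1)}$.

For (iii), let $Y$ start from $y$. The process $Y_s+(1-s)(y'-y)$ starts from $y'$ and ends at $Y_1$. It solves \eqref{lin} with an additional adapted drift bounded by $(1+\Lambda)|y-y'|$. Girsanov's theorem and Pinsker's inequality give the bound.
\end{proof}

We recall Pr\'ekopa's theorem \cite{Pre}: if $G:\R\times\R^n\to[0,\infty)$ is log-concave, then so is $x\mapsto\int_{\R^n}G(x,w)\dd w$.

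\begin{lemma}\label{l:logconc}
If $f$ is concave and $Y_0$ is deterministic, then $x\mapsto\PP(Y_s\le x)$ is log-concave for every $s\ge0$.
\end{lemma}

\begin{proof}
Consider the Euler scheme with step $\Delta=s/n<1/\Lambda$,
\[
Y^{j+1}=Y^j+\Delta\big(\varsigma(j\Delta)-f(Y^j)\big)+\nu\sqrt{2\Delta}\,w_{j+1},\qquad Y^0=Y_0,
\]
where $w=(w_1,\dots,w_n)$ is a standard Gaussian vector. The map $y\mapsto y-\Delta f(y)$ is convex and increasing. By induction, $Y^n$ is a convex function of $w$, so the set $\{(x,w):Y^n(w)\le x\}$ is convex. Applying Pr\'ekopa's theorem to its indicator function times the Gaussian density, we find that $x\mapsto\PP(Y^n\le x)$ is log-concave. As $n\to\infty$, $Y^n$ converges in law to $Y_s$, and log-concavity passes to the limit.
\end{proof}

\end{document}
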